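\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}

\title[Universality of subrack lattices]{Universality of the subrack lattices of conjugacy classes in alternating groups}
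\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Delta_R$ be the order complex of the nonempty proper subracks of a finite rack $R$. Saki and Faghihi showed that an iterated suspension of any finite complex is a homotopy retract of some $\Delta_R$. We show that no suspension is needed for a connected complex, that $R$ can be a single conjugacy class of an alternating group, and that the retraction can be made an isomorphism on homotopy and homology up to any prescribed degree. In particular, every finitely presented group is the fundamental group of such a complex, and every finite sequence of finitely generated abelian groups occurs as $H_1,\dots,H_k$.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{rack} is a set $R$ with an operation $\triangleright$ such that each map $y\mapsto x\triangleright y$ is an automorphism. A union of conjugacy classes of a group is a rack under $x\triangleright y=xyx^{-1}$. For a finite rack $R$, let $\Delta_R$ be the simplicial complex of chains of nonempty proper subracks.

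\subsection*{Previous results}
Heckenberger, Shareshian and Welker \cite{HSW} showed that $\Delta_R$ is homotopy equivalent to a sphere when $R$ is a whole finite group. They obtained wedges of spheres for the transpositions in $\Sym(n)$, and for the $p$-cycles in $\Alt(n)$ with $p<n-2$ an odd prime. They asked whether the homology of $\Delta_R$ can have torsion. Kayacan \cite{Ka} gave a join decomposition of $\Delta_R$ for racks with several orbits, and noted that only scattered examples were understood for single conjugacy classes.

The strongest previous realization theorem is due to Saki and Faghihi \cite[Theorem 3.1]{SF}. For each nonempty finite complex $K$, they construct a union $R$ of $r$ conjugacy classes in a wreath product such that $\Sigma^{r-1}K$ is a homotopy retract of $\Delta_R$. The number $r$ grows with $K$. For $K=\R P^2$ they have $r=298$ and obtain a direct summand $\Z/2$ of $H_{298}(\Delta_R;\Z)$. Their complexes are homotopy equivalent to iterated suspensions \cite[Lemma 2.1]{SF}, so they are simply connected and have trivial cup products. The complementary summand of the homology is not determined.

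\subsection*{New results}

\begin{theorem}\label{thm:main}
Let $K$ be a nonempty finite connected simplicial complex and let $k\ge1$. For infinitely many $n$ there are a conjugacy class $C$ of $\Alt(n)$ and maps
\[
K\longrightarrow\Delta_C\longrightarrow K
\]
whose composite is homotopic to the identity, and which both induce isomorphisms on $\pi_j$ and on $H_j(-;\Z)$ for all $j\le k$.
\end{theorem}

This improves the theorem of \cite{SF} in three ways. There is no suspension. The rack is one conjugacy class of a simple group. Finally, through degree $k$ the homotopy and homology of $\Delta_C$ are exactly those of $K$. For disconnected $K$, the theorem applies to $\Sigma K$.

\begin{corollary}\label{cor:main}
Let $C$ range over the conjugacy classes of finite alternating groups.
\begin{enumerate}
\item[(a)] Every finitely presented group is isomorphic to $\pi_1(\Delta_C)$ for some $C$ with $\Delta_C$ connected.
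\item[(b)] For any finitely generated abelian groups $G_1,\dots,G_k$ there is a class $C$ with $H_j(\Delta_C;\Z)\cong G_j$ for $1\le j\le k$.
\item[(c)] No algorithm decides, given $C$, whether $\Delta_C$ is simply connected.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a) take a triangulated presentation complex, and for (b) a wedge of Moore spaces. For (c), start from a finite presentation. Search through all classes $C$ with $\Delta_C$ connected and all finite sequences of Tietze transformations, until the presentation is transformed into the edge-path presentation of some $\pi_1(\Delta_C)$. The search stops by (a). So an algorithm as in (c) would decide whether a finitely presented group is trivial, contrary to the Adian--Rabin theorem \cite{Ra}.
\end{proof}

For example, there are classes with $H_1(\Delta_C;\Z)\cong\Z/2$, and degree $1$ is the lowest degree in which torsion can occur.

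\begin{remark}
Connectedness of $K$ cannot be dropped, because every component of a disconnected $\Delta_R$ is contractible. Indeed, let $X$ be the union of the subracks in one component. Proper subracks that intersect lie in the same component, so $X\ne R$. If $x$ lies in a subrack $A$ of the component, the automorphism $y\mapsto x\triangleright y$ preserves $A$, hence the component, hence $X$. So $X$ is a proper subrack, and the component is a cone with apex $X$.
\end{remark}

Our values of $n$ are very large, and above degree $k$ we obtain only a retract. In particular, we do not settle the question in \cite{HSW} of whether $\Delta_R$ can be acyclic.

\subsection*{Outline}
We design a cycle type for which every proper subgroup of $\Alt(n)$ meeting $C$ is intransitive or imprimitive, and for which all block systems are known. Then $\Delta_C$ is a homotopy pushout $\cA\leftarrow Y\to\cU$, where $\cA$ is built from invariant subsets and $\cU$ from invariant partitions into equal blocks. The numbers of blocks that can occur together encode $K$. As in \cite{SF}, the retraction comes from a conjugation-invariant type map. Coincidences among sums of cycle lengths encode a spanning tree of $K$, and this makes $Y$ highly connected. Sections \ref{sec:uniform} and \ref{sec:subsets} prove two connectivity results. Sections \ref{sec:ext}--\ref{sec:groups} construct and analyse the cycle type, and Section \ref{sec:proof} completes the proof.

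\subsection*{Conventions and quoted results}
Put $[m]=\{1,\dots,m\}$. A statement holds for \emph{sufficiently divisible} $n$ if it holds for all positive multiples of some positive integer. This allows us also to assume that $n$ is large. A space is $(-1)$-connected if it is nonempty. We use three standard tools for finite complexes and posets \cite[Theorem 10.6, Lemma 10.1, Theorem 10.5]{Bj}.

\smallskip\noindent\emph{Nerve theorem.} If a simplicial complex is covered by subcomplexes, and every nonempty intersection of one or more of them is contractible, then it is homotopy equivalent to the nerve of the cover.

\smallskip\noindent\emph{Carrier lemma.} Assign to each nonempty simplex $\tau$ of $X$ a $(\dim\tau)$-connected subcomplex $\Phi(\tau)$ of $X'$, preserving inclusions. Then any two maps $X\to X'$ that send each $\tau$ into $\Phi(\tau)$ are homotopic. The homotopy is built skeleton by skeleton and can be taken constant at a vertex where the maps agree.

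\smallskip\noindent\emph{Quillen's fibre theorem.} If $f\colon P\to Q$ is order preserving, and $Q$ and all the posets $f^{-1}(Q_{\ge q})$ are $k$-connected, then $P$ is $k$-connected.

\smallskip
We also use the following form of a classical theorem of Jordan and Manning \cite[Theorem 13.10]{Wi}; see also \cite{Pr}. It does not depend on the classification of finite simple groups.

\begin{theorem}[Jordan, Manning]\label{thm:JM}
For every $q\ge1$ there is a constant $c(q)$ with the following property. Suppose that a primitive subgroup of $\Sym(n)$ contains an element of prime order greater than $c(q)$ that has exactly $q$ nontrivial cycles and more than $c(q)$ fixed points. Then the subgroup contains $\Alt(n)$.
\end{theorem}

\section{Chains of uniform partitions}\label{sec:uniform}

A partition of $[n]$ is \emph{uniform} if its blocks have equal size. A uniform partition with $d$ blocks is a \emph{$d$-partition}, and it is \emph{nontrivial} if $1<d<n$. Two uniform partitions $\cB,\cP$ are \emph{independent} if $|B\cap P|=|B||P|/n$ for all $B\in\cB$ and $P\in\cP$. Their common refinement $\cB\wedge\cP$ is then uniform with $|\cB||\cP|$ blocks.

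\begin{lemma}\label{lem:indep}
Fix positive integers $m,a,b$. For sufficiently divisible $n$, given at most $m$ uniform partitions of $[n]$ with at most $a$ blocks each, there is a $b$-partition independent of each of them.
\end{lemma}

\begin{proof}
We may assume that there are $m$ partitions. There are finitely many possibilities for their numbers of blocks $a_1,\dots,a_m$, so we may fix these. Call a subset of $[n]$ \emph{balanced} if, for each given partition, it meets all blocks in the same number of points. We must split $[n]$ into $b$ balanced sets of equal size.

Number the blocks of each partition. Record a subset by the sizes of its intersections with the $a_1\cdots a_m$ intersections of blocks. Being balanced is a homogeneous system of integer linear equations in these sizes, and the system does not depend on $n$. By Gordan's lemma its nonnegative integer solutions form a finitely generated monoid. Since $[n]$ is balanced, it is a disjoint union of balanced sets of size at most $M$, where $M$ depends only on $a_1,\dots,a_m$.

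For each $t\le M$, combine the sets of size $t$ into bundles of $M!$ points for as long as possible. Fewer than $M\cdot M!$ points remain. Suppose that $n/b$ is a multiple of $M!$ and is at least $M\cdot M!$. Then the number of remaining points is a multiple of $M!$, so adding bundles to them gives a balanced set of size $n/b$. The other bundles form $b-1$ more such sets.
\end{proof}

Let $D$ be a nonempty finite set of positive integers, totally ordered by divisibility. Let $\cG(D;n)$ be the order complex of the poset of all $d$-partitions of $[n]$ with $d\in D$, ordered by refinement. Call $D$ \emph{good} if $\cG(D;n)$ is $(|D|-2)$-connected for sufficiently divisible $n$. Every one-element set is good.

\begin{lemma}\label{lem:good}
If $D$ is good, then $D\cup\{d\}$ is good for sufficiently divisible $d$.
\end{lemma}

\begin{proof}
Put $j=|D|$ and $a=\max D$. A sufficiently divisible $d$ has the form $d=ab$, where $b>1$ is a multiple of $a$ and $\cG(D;n')$ is $(j-2)$-connected for every multiple $n'$ of $b$. Fix such a $d$. For a multiple $n$ of $d$, put $G=\cG(D;n)$ and $G^+=\cG(D\cup\{d\};n)$.

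The complex $G^+$ is obtained from $G$ by attaching one cone for each $d$-partition. The base of each cone is a copy of $\cG(D;d)$ and is therefore $(j-2)$-connected. So the pair $(G^+,G)$ is $(j-1)$-connected. It suffices to show that the inclusion $G\to G^+$ is null-homotopic for sufficiently divisible $n$.

Let $\beta$ be the number of partitions of the set $[d]$. We claim that, for fixed $m$ and sufficiently divisible $n$, each subcomplex $X\subseteq G$ with at most $m$ vertices has the following properties.
\begin{enumerate}
\item[(i)] Every map $S^q\to X$ with $0\le q\le j-2$ extends to a map from the disc into a subcomplex of $G$ with at most $\beta m$ vertices.
\item[(ii)] The inclusion $X\to G^+$ is null-homotopic.
\end{enumerate}
By Lemma \ref{lem:indep}, there is a $b$-partition $\cP$ independent of every vertex of $X$. Fix an $a$-partition $\cP_0$ coarser than $\cP$. For a simplex $\tau$ of $X$ with finest member $\cB_\tau$, let $\Phi(\tau)$ be the full subcomplex of $G$ on the partitions coarser than $\cB_\tau\wedge\cP$. It is isomorphic to $\cG(D;|\cB_\tau|b)$, so it is $(j-2)$-connected. It contains $\tau$ and $\cP_0$, and it grows with $\tau$. The union $X'$ of the $\Phi(\tau)$ contains $X$ and has at most $\beta m$ vertices. By the carrier lemma, the inclusion of the $(j-2)$-skeleton of $X$ in $X'$ is homotopic to the constant map to $\cP_0$. This gives (i).

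If $\dim\tau=j-1$, then $\tau$ is maximal and $\cB_\tau\wedge\cP$ is a $d$-partition. For these $\tau$, replace $\Phi(\tau)$ by the cone over it in $G^+$ with apex $\cB_\tau\wedge\cP$. The carrier lemma now applies to all of $X$ and gives (ii).

Put $m_0=2$ and $m_{q+1}=(q+2)\beta m_q$, and take $n$ so divisible that the claim holds for $m_0,\dots,m_{j-1}$. We extend the inclusion $G\to G^+$ over an abstract cone $v*G$, sending $v$ to any vertex of $G$. Suppose inductively that, for each $q$-simplex $\tau$, the boundary of $v*\tau$ has been mapped into a subcomplex of $G$ with at most $m_q$ vertices. This holds for $q=0$. If $q\le j-2$, extend over $v*\tau$ using (i). A $(q+1)$-simplex has $q+2$ facets, so the hypothesis then holds for $q+1$. If $q=j-1=\dim G$, extend using (ii).
\end{proof}

\section{Chains of invariant subsets}\label{sec:subsets}

For $X\subseteq\Sym(d)$, let $\cA^X$ be the order complex of the nonempty $X$-invariant subsets of $[d-1]$. The union of the orbits of $\langle X\rangle$ not containing $d$ contains all these subsets. Hence
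\begin{equation}\label{eq:cone}
\cA^X\text{ is empty if $\langle X\rangle$ is transitive, and is contractible otherwise.}
\end{equation}
Also $\cA^X\cap\cA^{X'}=\cA^{X\cup X'}$.

Let $\mu\colon W\to\Z_{>0}$ be a function on a finite set, with sum $d$. We regard it as a cycle type, and write $\mu(A)=\sum_{w\in A}\mu(w)$. Let $\cA(\mu)$ be the union of the complexes $\cA^{\{x\}}$ over all $x$ of cycle type $\mu$. Let $\delta_\mu$ be the simplicial complex with faces
\[
\{\mu(A_1),\dots,\mu(A_q)\}\subseteq[d-1],\qquad
\varnothing\subsetneq A_1\subsetneq\dots\subsetneq A_q\subsetneq W .
\]
Then $\cA(\mu)$ consists of the chains of nonempty subsets of $[d-1]$ whose set of cardinalities is a face of $\delta_\mu$.

The complex $\delta_\mu$ and its description by sorted lists, used below, are due to Shapiro and Welker \cite{SW}. The complex $\cA(\mu)$ is an ordered partition filter in the sense of Ehrenborg and Hedmark \cite{EH}, who express its homology through the links of $\delta_\mu$. We prove directly the connectivity statement that we need.

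Call $w\in W$ \emph{free} if any two subsets $A,A'\subseteq W$ with $\mu(A)=\mu(A')$ either both contain $w$ or both omit it.

\begin{lemma}\label{lem:free}
If $\mu$ has at least $N\ge4$ free indices, then $\cA(\mu)$ is $(N-3)$-connected.
\end{lemma}

\begin{proof}
Write $\delta=\delta_\mu$. For $t\in\R^W$, repeat each $t_w$ exactly $\mu(w)$ times and sort the resulting list in nondecreasing order. Let $Z_\mu\subseteq\R^d$ be the set of lists so obtained. It is the closed set of nondecreasing lists $z$ with $\{m:z_m<z_{m+1}\}\in\delta$. Let $Z$ be its quotient by the addition of constant lists. Taking successive differences identifies $Z$ with the cone of nonnegative vectors in $\R^{d-1}$ whose support lies in $\delta$. Thus $\delta$ is the space of rays of $Z$.

Let $W_0$ consist of $N$ free indices, and let $\mu'$ be the restriction of $\mu$ to $W\setminus W_0$. If $W_0=W$, then $Z_{\mu'}$ is a point. Repeating and sorting gives a continuous proper surjection $\R^{W_0}\times Z_{\mu'}\to Z_\mu$. It is injective, because the multiplicity $\mu(\{w:t_w=c\})$ of a value $c$ determines which free indices $w$ have $t_w=c$. So it is a homeomorphism. It commutes with adding constants and with positive scaling. Normalizing one free coordinate to be $0$ gives
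\begin{equation}\label{eq:split}
Z\cong\R^{N-1}\times Z_{\mu'},
\end{equation}
compatibly with scaling.

This has two consequences. First, $\delta$ is the join of $S^{N-2}$ with a possibly empty polyhedron, so $\delta$ is $(N-3)$-connected. Second, the local homology of $Z$ vanishes in degrees below $N-1$ at every point. At a point with nonempty support $F$, the local homology in degree $q+2$ is $\widetilde H_q(\partial F*\lk_\delta F)$. Therefore
\begin{equation}\label{eq:link}
\widetilde H_q(\partial F*\lk_\delta F)=0\qquad(-1\le q\le N-4).
\end{equation}
In particular $\partial F*\lk_\delta F$ is nonempty and connected.

Each $g\in\Sym(d-1)$ gives a copy of $\delta$ in $\cA(\mu)$ through $m\mapsto g([m])$, and these copies cover $\cA(\mu)$. Add them in lexicographic order of $g$, as in the usual shelling of the Boolean lattice. Let $F_g=\{m:g(m)>g(m+1)\}$. Among the permutations that give a specified chain with set of cardinalities $F$, the first is the unique one with $F_g\subseteq F$. So the new faces in the copy indexed by $g$ correspond to the faces of $\delta$ that contain $F_g$.

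We thus start with $\delta$. For $g\ne1$ the set $F_g$ is nonempty, and we either add nothing or attach the contractible star of $F_g$ along $\partial F_g*\lk_\delta F_g$. By \eqref{eq:link}, van Kampen's theorem and the Mayer--Vietoris sequence, every stage is simply connected and has zero reduced homology in degrees at most $N-3$. The Hurewicz theorem finishes the proof.
\end{proof}

\section{An extension lemma for cycle types}\label{sec:ext}

A \emph{system} is a triple $(W,p,\ell)$, where $W$ is a finite set, $p$ is a probability distribution on $W$ with positive rational values, and $\ell\colon W\to\Z_{>0}$ has greatest common divisor $1$. The system has \emph{degree} $n$ if $\ell=np$. In that case $\ell$ is a cycle type in $\Sym(n)$. We also use systems that have no degree.

A \emph{pattern} of the system is a pair $(d,\cE)$, where $d>1$ is an integer and $\cE$ is a partition of $W$ such that
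\[
\text{for each $E\in\cE$, the number $d\,p(E)$ is an integer dividing $\ell(w)$ for all $w\in E$.}
\]
As we shall see, an invariant $d$-partition gives a pattern, by grouping the cycles that meet the same blocks. Since $\gcd\ell=1$, a pattern has at least two classes. Call the system \emph{rigid} if every pattern $(d,\cE)$ has at least three classes and admits no set $\varnothing\ne A\subsetneq W$ with
\begin{equation}\label{eq:rigid}
p(A\cap E)=p(A)p(E)\qquad\text{for all }E\in\cE.
\end{equation}

Fix $N\ge3$ and rigid systems $(W_i,p_i,\ell_i)$, $1\le i\le m$, where $m\ge1$. We call them the \emph{inputs}. Put $V=\prod_iW_i$ and $W=V\times[N]$. For $w=(w_1,\dots,w_m,a)\in W$, put
\[
\rho(w)=\frac1N\prod_ip_i(w_i),\qquad L(w)=\prod_i\ell_i(w_i).
\]
Neither function depends on $a$. Call $f\colon W\to\Q$ \emph{additive} if it has the form $f(w)=\sum_if_i(w_i)$. For $f,h\in\Q^W$ let
\[
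c_f(h)=\sum_wf(w)L(w)h(w),\qquad
U=\{h\in\Q^W:c_f(h)=0\text{ for all additive }f\}.
\]
The linear form $c_f$ is nonzero on $U$ exactly when $f$ is not additive.

Call an integer vector $h\in U$ \emph{admissible} if $h(v,1)\in\{2,4,8,\dots\}$ and $h(v,2)\in\{3,9,27,\dots\}$ for all $v\in V$. The admissible vectors are Zariski dense in $U$. Indeed, membership in $U$ says only that the vector of sums $(\sum_ah(v,a))_v$ lies in a certain subspace $U_0\subseteq\Q^V$. Use this vector and the entries $h(v,a)$ with $a<N$ as coordinates. The admissible set is then the product of the integer lattice of $U_0$ with infinite subsets of $\Q$.

Given $h$ and $n$, put $\lambda=n\rho+Lh$ and $p=\lambda/n$. The mean of $f$ with respect to $p$ is
\begin{equation}\label{eq:mean}
\EE f=\sum_wf(w)\rho(w)+\frac{c_f(h)}n .
\end{equation}

\begin{lemma}\label{lem:ext}
For every admissible $h$ outside a certain finite union of proper subspaces of $U$, and then for sufficiently divisible $n$, the triple $(W,p,\lambda)$ is a rigid system of degree $n$ with the following properties.
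\begin{enumerate}
\item[(a)] The marginal of $p$ on $W_i$ is $p_i$, and $\ell_i(w_i)$ divides $\lambda(w)$.
\item[(b)] The numbers $\gcd(\lambda(w),\lambda(w'))$ with $w\ne w'$ are bounded independently of $n$. Each $\lambda(v,1)$ is even.
\item[(c)] The patterns are $(n,\{\{w\}:w\in W\})$ and the pullbacks to $W$ of the patterns of the inputs.
\end{enumerate}
\end{lemma}

We call $(W,p,\lambda)$ an \emph{extension} of the inputs.

\begin{proof}
Consider the finitely many functions
\[
\one_A,\qquad
\rho(w')\one_{\{w\}}-\rho(w)\one_{\{w'\}},\qquad
w\mapsto\one_A(w)\bigl(\one_E(w_i)-p_i(E)\bigr),
\]
where $A\subseteq W$, $w\ne w'$ and $E\subseteq W_i$. We require $c_f(h)\ne0$ for each $f$ in this list that is not additive. Fix such an $h$. By \eqref{eq:mean} we have the following principle.
\begin{enumerate}
\item[$(*)$] Given a finite set of rational numbers, for all large $n$ every listed function whose mean lies in that set is additive.
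\end{enumerate}

Take $n$ so divisible that $\lambda>0$ and that each $n\rho(w)/L(w)$ is an even integer divisible by all the nonzero numbers $h(v,1)-h(v,2)$. Then $L(w)$ divides $\lambda(w)$, and $\lambda(v,1)$ is even. Applying \eqref{eq:mean} to additive functions completes the proof of (a).

A common divisor of $\lambda(v,1)/L(v)$ and $\lambda(v,2)/L(v)$ divides their difference $h(v,1)-h(v,2)$. It therefore divides $n\rho(v)/L(v)$, and hence the coprime numbers $h(v,1)$ and $h(v,2)$. So $\gcd_a\lambda(v,a)=L(v)$. Since $\gcd\ell_j=1$ for every $j$, it follows that
\begin{equation}\label{eq:slice}
\gcd\{\lambda(w):w_i=u\}=\ell_i(u)\qquad(u\in W_i).
\end{equation}
Hence $\gcd\lambda=1$, and we have a system of degree $n$.

For $w\ne w'$, the function $f=\rho(w')\one_{\{w\}}-\rho(w)\one_{\{w'\}}$ is not additive, because additive functions are constant on each $\{v\}\times[N]$ and $N\ge3$. Thus
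\[
\rho(w')\lambda(w)-\rho(w)\lambda(w')=c_f(h)
\]
is a nonzero number independent of $n$. Clearing denominators gives the bound in (b).

The pairs listed in (c) are patterns, by (a). Conversely, let $(d,\cE)$ be a pattern. If all classes are singletons, then $n/d=\lambda(w)/(d\,p(w))$ is an integer dividing every $\lambda(w)$, so $d=n$.

Otherwise some class $E$ has at least two elements, and (b) bounds $d\,p(E)$. Since $p\to\rho$ as $n\to\infty$, this bounds $d$ independently of $n$. The probabilities of all the classes are then fractions in $[0,1]$ with bounded denominator. By $(*)$, for large $n$ the indicator function of every class is additive. A sum of two or more nonconstant functions of different coordinates takes at least three values. So each class is the pullback of a nonempty proper subset of a single $W_i$. Such pullbacks from different inputs intersect, so $i$ is the same for all classes. By \eqref{eq:slice}, $(d,\cE)$ is the pullback of a pattern of the $i$th input. This proves (c).

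It remains to prove rigidity. All patterns have at least three classes. For the partition into singletons, \eqref{eq:rigid} forces $p(A)\in\{0,1\}$. Now suppose that $A$ satisfies \eqref{eq:rigid} for a pattern pulled back from $W_i$. Choose a class $E\subseteq W_i$ with $p_i(E)<1/2$, and put $g=\one_E-p_i(E)$. Then $|g|$ is nonconstant and nowhere zero. The function $f(w)=\one_A(w)g(w_i)$ has mean $0$, so it is additive by $(*)$.

Write $w=(u,z)$, where $u\in W_i$ and $z$ consists of the other coordinates. By additivity, $f(u,z)-f(u,z')$ does not depend on $u$. For each $u$ its absolute value is $0$ or $|g(u)|$. Since $|g|$ is nonconstant, the difference is $0$. Hence $A$ is pulled back from $W_i$. Rigidity of that input gives $A=\varnothing$ or $A=W$.
\end{proof}

\section{The cycle type}\label{sec:construction}

Fix $K$ and $k$ as in Theorem \ref{thm:main}. Replacing a point by an edge if necessary, assume that the vertex set $I$ of $K$ has at least two elements. Fix a spanning tree $T$ of $K$ and an even integer $N\ge k+3$.

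List the nonempty faces of $K$ as $\sigma_1,\dots,\sigma_r$, with each face occurring $N$ times. For $i\in I$ and $\varnothing\ne\sigma\subseteq I$, put
\[
J_i=\{s\in[r]:i\in\sigma_s\},\qquad J_\sigma=\bigcap_{i\in\sigma}J_i.
\]
Then
\begin{equation}\label{eq:J}
|J_\sigma|\ge N\ \text{ if }\sigma\in K,\qquad J_\sigma=\varnothing\ \text{ otherwise.}
\end{equation}

We build a tower of systems for each vertex $i$, and then take one extension of all the towers.

\smallskip\noindent\emph{Step $0$.} For each edge $e$ of $T$, choose a positive rational distribution $p_e$ on $[N]$ for which distinct subsets have distinct probabilities. The system $([N],p_e,1)$ has no patterns, since all classes of a pattern would have probability $1/d$. So it is rigid. Put $d_0=1$.

\smallskip\noindent\emph{Step $s$, for $1\le s\le r$.} For each $i\in\sigma_s$ we form an extension $(W_{i,s},p_{i,s},\mu_{i,s})$. If $s=\min J_i$, its inputs are the systems $([N],p_e,1)$ for the edges $e$ of $T$ at $i$. Otherwise its only input is the system indexed by $(i,s')$, where $s'$ is the predecessor of $s$ in $J_i$. We first choose the vectors $h_{i,s}$ for all $i\in\sigma_s$, and then a common sufficiently divisible degree $d_s$. Using Lemma \ref{lem:good}, we also arrange that
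\[
d_{s-1}\mid d_s,\qquad d_s>d_{s-1}^2,\qquad
\text{every nonempty subset of $\{d_1,\dots,d_s\}$ is good.}
\]

\smallskip\noindent\emph{Final step.} Form an extension $(W,p,\lambda)$ whose inputs are the systems indexed by $(i,\max J_i)$, for $i\in I$. Take its degree $n$ sufficiently divisible. In particular we may assume that:
\begin{itemize}
\item $n$ is an even multiple of $d_r$, and $n>d_r^2$;
\item every $\lambda(w)$ exceeds the bound in Lemma \ref{lem:ext}(b), so the $\lambda(w)$ are distinct;
\item $\cG(D;n)$ is $(|D|-2)$-connected for every nonempty $D\subseteq\{d_1,\dots,d_r\}$.
\end{itemize}

The sets $W_{i,s}$ and $W$ are powers of $[N]$ and do not depend on the numerical choices. We regard functions on $W_{i,s}$ as functions on $W$. Different towers use disjoint sets of coordinates. In particular, an edge $e=ij$ of $T$ gives two different coordinates $\xi_{i,e}$ and $\xi_{j,e}$ of $W$, one in each tower, and both have distribution $p_e$.

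\begin{lemma}\label{lem:generic}
The choices can be made so that, for sufficiently divisible $n$, any $A,A'\subseteq W$ with $p(A)=p(A')$ satisfy
\begin{equation}\label{eq:res}
\one_A-\one_{A'}=\sum_{e=ij\in T}\bigl(g_e(\xi_{i,e})-g_e(\xi_{j,e})\bigr)
\end{equation}
for some functions $g_e\colon[N]\to\Q$.
\end{lemma}

\begin{proof}
There are finitely many functions $f=\one_A-\one_{A'}$, and they are known before any numerical choice is made. For each $f$ not of the form \eqref{eq:res}, we impose a condition at one step which ensures that $\EE f\ne0$.

If $f$ is not additive in the final step, we require $c_f(h)\ne0$ in that step and take $n$ large. This suffices by \eqref{eq:mean}.

Otherwise, fix a decomposition $f=\sum_if_i$ with $f_i$ a function on $W_{i,\max J_i}$. Say that $f_i$ is \emph{new at} $s\in J_i$ if it factors through $W_{i,s}$ and is not additive there. Descending the tower shows that either $f_i$ is new at exactly one $s$, or $f_i=\sum_{e\ni i}f_{i,e}(\xi_{i,e})$ for some functions $f_{i,e}$.

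Suppose that some $f_i$ is new, and let $s$ be the largest index at which this happens. Extensions preserve marginals, so \eqref{eq:mean} gives
\[
\EE f=\gamma+\frac1{d_s}\sum_{i:\ f_i\text{ new at }s}c_{f_i}(h_{i,s}),
\]
where $\gamma$ is determined before Step $s$. The sum is a nonzero linear form in the tuple $(h_{i,s})_{i\in\sigma_s}$. We require that it not vanish, and take $d_s$ large.

If no $f_i$ is new, then
\[
\EE f=\sum_{e=ij\in T}\ \sum_{a\in[N]}p_e(a)\bigl(f_{i,e}(a)+f_{j,e}(a)\bigr).
\]
If this vanished for all distributions $p_e$, each $f_{i,e}+f_{j,e}$ would be constant and these constants would sum to $0$. Then $f$ would have the form \eqref{eq:res}. So $\EE f$ is a nonzero affine function of $(p_e)_e$, and in Step $0$ we require that it not vanish.

At each step we have excluded finitely many proper affine subspaces from a Zariski dense set of choices, and imposed a lower bound on the degree. All the conditions can therefore be met.
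\end{proof}

From now on the choices are as in Lemma \ref{lem:generic}.

\begin{lemma}\label{lem:A}
\textup{(a)} The complex $\cA(\lambda)$ is $k$-connected.

\textup{(b)} Let $\varnothing\ne\sigma\subseteq I$ and $s\in J_\sigma$. Then $\bigcap_{i\in\sigma}\cA(\mu_{i,s})$ is $k$-connected if $\sigma$ is a vertex or an edge of $T$, and is empty otherwise.
\end{lemma}

\begin{proof}
The right side of \eqref{eq:res} vanishes at the $N$ points of $W$ whose coordinates are all equal. These points are therefore free for $\lambda$, and (a) follows from Lemma \ref{lem:free}.

For (b), observe that if the left side of \eqref{eq:res} does not depend on one of $\xi_{i,e}$ and $\xi_{j,e}$, then $g_e$ is constant and the term for $e$ vanishes. If $A$ and $A'$ both come from $W_{i,s}$, all terms vanish. So all indices of $\mu_{i,s}$ are free, and $\cA(\mu_{i,s})$ is $k$-connected.

Now let $i\ne j$, and suppose that $A\subseteq W_{i,s}$ and $A'\subseteq W_{j,s}$ satisfy $\mu_{i,s}(A)=\mu_{j,s}(A')$. Both systems have degree $d_s$, so \eqref{eq:res} applies to the pullbacks of $A$ and $A'$.

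If $ij$ is not an edge of $T$, all terms vanish, so $\one_A=\one_{A'}$ on $W$. These functions use disjoint sets of coordinates, so they are constant. Thus $\cA(\mu_{i,s})$ and $\cA(\mu_{j,s})$ have no common vertex. Every $\sigma$ other than a vertex or an edge of $T$ contains such a pair $i,j$.

If $e=ij$ is an edge of $T$, then $\one_A-g_e(\xi_{i,e})=\one_{A'}-g_e(\xi_{j,e})$. Again both sides are constant, so $A$ is determined by the coordinate $\xi_{i,e}$. Let $\nu=d_sp_e$. This is the image of both $\mu_{i,s}$ and $\mu_{j,s}$ under projection to $[N]$, so it has integer values. We have shown that $\delta_{\mu_{i,s}}\cap\delta_{\mu_{j,s}}\subseteq\delta_\nu$, and the reverse inclusion is clear. Hence $\cA(\mu_{i,s})\cap\cA(\mu_{j,s})=\cA(\nu)$. All $N$ indices of $\nu$ are free, so Lemma \ref{lem:free} applies.
\end{proof}

\section{Subgroups meeting the class}\label{sec:groups}

Let $C\subseteq\Sym(n)$ be the set of permutations of cycle type $\lambda$. Both $n$ and the number $|W|$ of cycles are even, so $C\subseteq\Alt(n)$. Some cycle has even length by Lemma \ref{lem:ext}(b), so $C$ is a single conjugacy class of $\Alt(n)$. It generates the simple group $\Alt(n)$.

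All the preceding statements hold for $n=n_0t$, where $n_0$ is fixed and $t\ge1$ is arbitrary.

\begin{lemma}\label{lem:prim}
For infinitely many $t$, the only primitive subgroup of $\Alt(n)$ that meets $C$ is $\Alt(n)$.
\end{lemma}

\begin{proof}
Fix $w_0=(v,1)\in W$. Then $\lambda(w_0)=at+b$ for positive integers $a,b$ independent of $t$. Put $q=\gcd(a,b)$. By Dirichlet's theorem, $P=\lambda(w_0)/q$ is prime for infinitely many $t$. When $t$ is large, $P>q$, and $P$ divides no other $\lambda(w)$ by Lemma \ref{lem:ext}(b). So each $x\in C$ has a power of order $P$ with exactly $q$ nontrivial cycles and $n-\lambda(w_0)$ fixed points. Both $P$ and $n-\lambda(w_0)$ tend to infinity with $t$. Apply Theorem \ref{thm:JM}.
\end{proof}

Fix any such $t$. Let $\cE_{i,s}$ be the partition of $W$ into the fibres of $W\to W_{i,s}$. By repeated use of Lemma \ref{lem:ext}(c), the patterns $(d,\cE)$ of $(W,p,\lambda)$ with $d<n$ are exactly
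\begin{equation}\label{eq:patterns}
(d_s,\cE_{i,s})\qquad(i\in I,\ s\in J_i).
\end{equation}
For $i\ne j$, every class of $\cE_{i,s}$ meets every class of $\cE_{j,s'}$, so neither partition refines the other.

The cycles of $x\in C$ have distinct lengths, so they are canonically labelled by $W$. Suppose that $x$ preserves a nontrivial $d$-partition $\cB$, meaning that it permutes the blocks. The union of the blocks in one $\langle x\rangle$-orbit is a union of cycles, labelled by a set $E\subseteq W$. The orbit has $\lambda(E)/(n/d)=d\,p(E)$ blocks. This number divides $\lambda(w)$ for each $w\in E$, because the cycle $w$ maps equivariantly onto the orbit.

The sets $E$ therefore form a pattern, which equals $(d_s,\cE_{i,s})$ for a unique pair $(i,s)$ in \eqref{eq:patterns}. We call $s$ the \emph{level} of $\cB$, and $i$ its \emph{colour for $x$}. The level depends only on $\cB$. The colour is unchanged when an element of $\Sym(n)$ acts on $x$ and $\cB$ simultaneously.

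\begin{lemma}\label{lem:blocks}
Let $x\in C$, and let $H\le\Sym(n)$ contain $x$.
\begin{enumerate}
\item[(a)] If $\cB$ has level $s$ and colour $i$ for $x$, then $x$ acts on $\cB$ with cycle type $\mu_{i,s}$. Comparable nontrivial uniform partitions preserved by $x$ have the same colour for $x$.
\item[(b)] Every chain of uniform partitions whose numbers of blocks lie in $\{d_s:s\in J_i\}$ is preserved, with colour $i$, by some element of $C$.
\item[(c)] If $H$ is transitive, then the nontrivial uniform partitions that it preserves form a chain.
\item[(d)] If $H$ preserves a nontrivial uniform partition $\cB$, then $H$ is transitive on $[n]$ if and only if it is transitive on $\cB$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The orbits on $\cB$ have sizes $d_sp_{i,s}(u)=\mu_{i,s}(u)$ for $u\in W_{i,s}$. If $\cB$ refines $\cB'$, the associated partition of $W$ refines the one associated with $\cB'$. This forces equal colours.

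(b) Consider an extension $(W',p',\mu')$ of degree $d'$ with an input $(W'',p'',\mu'')$ of degree $d''$. Let $y'$ and $y''$ be permutations of cycle types $\mu'$ and $\mu''$. By Lemma \ref{lem:ext}(a), we can map each cycle $w$ of $y'$ equivariantly onto the cycle of $y''$ indexed by the projection of $w$. A point on the cycle $u$ of $y''$ then has
\[
\sum_{w\mapsto u}\frac{\mu'(w)}{\mu''(u)}=\frac{d'p''(u)}{d''p''(u)}=\frac{d'}{d''}
\]
preimages. Compose such maps, starting from $[n]$ and descending the tower of $i$. Their fibres form an $x$-invariant chain of colour $i$, with one $d_s$-partition for each $s\in J_i$. Since $\Sym(n)$ is transitive on the chains with given numbers of blocks, (b) follows.

(c) Let $\cB$ and $\cB'$ be preserved by $H$, with levels $s\le s'$. Their common refinement is preserved by $H$, and is uniform because $H$ is transitive. Its number of blocks lies between $d_{s'}$ and $d_{s'}^2<n$. By \eqref{eq:patterns} and the growth of the sequence $(d_s)$, this number is $d_{s'}$. So $\cB'$ refines $\cB$.

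(d) Suppose that $H$ is transitive on $\cB$. An $H$-orbit on $[n]$ then meets all blocks in the same number of points. It is a union of cycles of $x$, and its set of labels $A$ satisfies \eqref{eq:rigid} for the pattern of $\cB$. Rigidity gives $A=W$. The converse is clear.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection*{Step 1: a model for $\Delta_C$}
For nonempty $X\subseteq C$, let $\cU^X$ be the order complex of the nontrivial uniform partitions preserved by $X$. Put
\[
\cM^X=\cA^X*\cU^X,\qquad
\cM=\bigcup_{x\in C}\cM^{\{x\}},\qquad
\cU=\bigcup_{x\in C}\cU^{\{x\}}.
\]
We have $\bigcap_{x\in X}\cM^{\{x\}}=\cM^X$. If $\langle X\rangle$ is intransitive, then $\cM^X$ is contractible by \eqref{eq:cone}. If $\langle X\rangle$ is a transitive proper subgroup of $\Alt(n)$, then $\cM^X=\cU^X$ is a nonempty simplex, by Lemmas \ref{lem:prim} and \ref{lem:blocks}(c). If $\langle X\rangle=\Alt(n)$, then $\cM^X$ is empty. By the nerve theorem, $\cM$ is homotopy equivalent to the complex of subsets of $C$ that do not generate $\Alt(n)$.

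The same holds for $\Delta_C$. Cover it by the order complexes of the proper subracks containing $x$, for $x\in C$. The proper subracks containing $X$ have a least member whenever there are any. If $\langle X\rangle\ne\Alt(n)$, then $C\cap\langle X\rangle$ is one of them. If $\langle X\rangle=\Alt(n)$, there are none, because a subrack containing $X$ is invariant under conjugation by $\langle X\rangle$. Hence
\[
\Delta_C\simeq\cM.
\]

Let $Y\subseteq\cA(\lambda)\times\cU$ be the union of the cells $\alpha\times\tau$, where $\alpha$ and $\tau$ are nonempty simplices preserved by a common element of $C$. As a subcomplex of the join $\cA(\lambda)*\cU$, the complex $\cM$ is the double mapping cylinder of the projections
\begin{equation}\label{eq:pushout}
\cA(\lambda)\longleftarrow Y\longrightarrow\cU.
\end{equation}

\subsection*{Step 2: $\cU$ approximates $K$}
Let $K'$ be the union of the simplices with vertex sets $J_i$, for $i\in I$. By \eqref{eq:J} and the nerve theorem, $K'\simeq K$. For a nonempty face $\sigma$ of $K$, put
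\[
\cU_\sigma=\cG(\{d_s:s\in J_\sigma\};n).
\]
This complex is $k$-connected, by \eqref{eq:J} and the choice of $n$. By Lemma \ref{lem:blocks}(a) and (b), we have $\cU=\bigcup_i\cU_{\{i\}}$.

Sending a partition to its level therefore defines a simplicial map $\theta\colon\cU\to K'$. It has a section $\iota$, which sends $s$ to the partition of $[n]$ into $d_s$ consecutive intervals of equal length.

For a simplex $\tau$ of $\cU$, let $\sigma(\tau)=\{i:\theta(\tau)\subseteq J_i\}$, a nonempty face of $K$. The complex $\cU_{\sigma(\tau)}$ grows with $\tau$, and it contains both $\tau$ and $\iota\theta(\tau)$. By the carrier lemma, the inclusion of the $k$-skeleton in $\cU$ is homotopic to the restriction of $\iota\theta$, relative to a base vertex in $\iota(K')$. Hence $\cU$ is connected, and
\begin{equation}\label{eq:onto}
\iota_*\colon\pi_j(K')\to\pi_j(\cU)\ \text{ is surjective for }j\le k.
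\end{equation}

\subsection*{Step 3: $Y$ is $k$-connected}
For a nonempty simplex $\tau$ of $\cU$, let $C_{\tau,i}$ be the set of $x\in C$ that preserve $\tau$ with colour $i$. Let $Y_i$ be the union of the cells $\alpha\times\tau$ for which some element of $C_{\tau,i}$ preserves $\alpha$. These subcomplexes cover $Y$, by Lemma \ref{lem:blocks}(a). For nonempty $\sigma\subseteq I$, put $Y_\sigma=\bigcap_{i\in\sigma}Y_i$. We claim that
\begin{equation}\label{eq:Y}
Y_\sigma\text{ is $k$-connected if $\sigma$ is a vertex or an edge of $T$, and is empty otherwise.}
\end{equation}

A cell $\alpha\times\tau$ of $Y_\sigma$ has $\theta(\tau)\subseteq J_\sigma$. So we may assume that $\sigma\in K$, and then $Y_\sigma$ projects to $\cU_\sigma$. Fix a nonempty simplex $\tau$ of $\cU_\sigma$, and let $F_\tau$ be the complex of those $\alpha$ for which $\alpha\times\tau\subseteq Y_\sigma$. Let $\cB$ be the coarsest member of $\tau$, and let $s$ be its level. Identify $\cB$ with $[d_s]$, and write $\bar x$ for the permutation of $\cB$ induced by $x$.

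For $i\in\sigma$, the set $C_{\tau,i}$ is nonempty by Lemma \ref{lem:blocks}(b). It is invariant under conjugation by the stabilizer of $\tau$ in $\Sym(n)$, and this stabilizer induces every permutation of $\cB$. By Lemma \ref{lem:blocks}(a), the permutations $\bar x$ with $x\in C_{\tau,i}$ are thus exactly those of cycle type $\mu_{i,s}$. We obtain two covers, both indexed by the tuples $(x_i)\in\prod_{i\in\sigma}C_{\tau,i}$:
\[
F_\tau=\bigcup_{(x_i)}\cA^{\{x_i\,:\,i\in\sigma\}},\qquad
\bigcap_{i\in\sigma}\cA(\mu_{i,s})=\bigcup_{(x_i)}\cA^{\{\bar x_i\,:\,i\in\sigma\}}.
\]
By \eqref{eq:cone}, all nonempty intersections in either cover are contractible. A set of tuples has nonempty intersection in the first cover exactly when the group generated by their entries is intransitive on $[n]$. In the second cover, the condition is intransitivity on $\cB$. These conditions are equivalent by Lemma \ref{lem:blocks}(d), so the nerves agree. Therefore
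\[
F_\tau\simeq\bigcap_{i\in\sigma}\cA(\mu_{i,s}).
\]

Now apply Lemma \ref{lem:A}(b). If $\sigma$ is neither a vertex nor an edge of $T$, every $F_\tau$ is empty, and so is $Y_\sigma$. Otherwise every $F_\tau$ is $k$-connected. In that case consider the projection from the poset of cells of $Y_\sigma$ to the poset of nonempty faces of $\cU_\sigma$. The preimage of $\{\tau':\tau'\supseteq\tau\}$ deformation retracts onto the face poset of $F_\tau$, through the order-preserving decreasing map $\alpha\times\tau'\mapsto\alpha\times\tau$. Since $\cU_\sigma$ is $k$-connected, the fibre theorem proves \eqref{eq:Y}.

Build $T$ by adding one leaf at a time, and add the subcomplexes $Y_i$ in the same order. By \eqref{eq:Y}, each new $Y_i$ meets the union of the earlier ones in the $k$-connected complex $Y_{\{i,j\}}$, where $j$ is the earlier neighbour of $i$. Van Kampen's theorem, the Mayer--Vietoris sequence and the Hurewicz theorem show that $Y$ is $k$-connected.

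\subsection*{Step 4: the retraction}
Take disjoint copies of the simplices on the sets $J_i$. For each edge $ij$ of $T$, glue the copies for $i$ and $j$ along the nonempty face $J_i\cap J_j$. Adding one leaf at a time shows that the resulting space $\widetilde K$ is contractible. It has a natural map to $K'$.

The composite $Y\to\cU\xrightarrow{\theta}K'$ sends $Y_i$ into the simplex on $J_i$. By \eqref{eq:Y}, distinct $Y_i$ and $Y_j$ meet only when $ij$ is an edge of $T$. So the composite factors through $\widetilde K$ and is null-homotopic. By \eqref{eq:pushout}, a null-homotopy extends $\theta$ to a map $\theta\colon\cM\to K'$ that is constant on $\cA(\lambda)$. We still have $\theta\iota=\mathrm{id}_{K'}$. Hence $\iota\colon K'\to\cM$ is injective on all homotopy and homology groups.

Both $Y$ and $\cA(\lambda)$ are $k$-connected, by Step 3 and Lemma \ref{lem:A}(a). So the mapping cylinder of $Y\to\cA(\lambda)$ forms a $k$-connected pair with $Y$. The complex $\cM$ is obtained by attaching this cylinder to $\cU$ along $Y$, so $(\cM,\cU)$ is $k$-connected. Together with \eqref{eq:onto}, this shows that $\iota\colon K'\to\cM$ is surjective on $\pi_j$ for $j\le k$. It is therefore an isomorphism in that range.

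The pair $(\cM,\iota(K'))$ is thus $k$-connected, and its relative homology vanishes in degrees at most $k$. So $\iota$ is also surjective, and hence bijective, on $H_j$ for $j\le k$. The inverse isomorphisms are induced by $\theta$. Since $K'\simeq K$ and $\cM\simeq\Delta_C$, and Lemma \ref{lem:prim} provides infinitely many values of $n$, the theorem follows. \qed

\begin{thebibliography}{9}

\bibitem{Bj} A. Bj\"orner, \emph{Topological methods}, in Handbook of Combinatorics, Vol.~2, Elsevier, Amsterdam, 1995, 1819--1872.

\bibitem{EH} R. Ehrenborg and D. Hedmark, \emph{Filters in the partition lattice}, arXiv:1606.01443.

\bibitem{HSW} I. Heckenberger, J. Shareshian and V. Welker, \emph{On the lattice of subracks of the rack of a finite group}, Trans. Amer. Math. Soc. \textbf{372} (2019); arXiv:1512.01459.

\bibitem{Ka} S. Kayacan, \emph{Subrack lattices of conjugation racks}, arXiv:2410.04127.

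\bibitem{Pr} C. E. Praeger, \emph{On elements of prime order in primitive permutation groups}, J. Algebra \textbf{60} (1979), 126--157.

\bibitem{Ra} M. O. Rabin, \emph{Recursive unsolvability of group theoretic problems}, Ann. of Math. (2) \textbf{67} (1958), 172--194.

\bibitem{SF} A. Saki and U. Faghihi, \emph{Torsion in the homology of subrack lattices}, arXiv:2611.35422.

\bibitem{SW} B. Shapiro and V. Welker, \emph{Combinatorics and topology of stratifications of the space of monic polynomials with real coefficients}, arXiv:math/9609211.

\bibitem{Wi} H. Wielandt, \emph{Finite Permutation Groups}, Academic Press, New York, 1964.

\end{thebibliography}
\end{document}
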